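\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\osc}{\operatorname{osc}}

\title{The exact complexity of the Denjoy hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $ACG_\alpha$ be the set of continuous functions of rank at most
$\alpha$ for the wide Denjoy integral. We show that if $\alpha>1$ is a
successor ordinal, then $ACG_\alpha$ is complete for differences of two
$\Sigma^0_{2\alpha}$ sets. This answers a question of Westrick, who placed
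these sets between $\Sigma^0_{2\alpha}$ and $\Sigma^0_{4\alpha}$, and it
finishes the classification of the initial segments of $VBG$, $VBG_\ast$,
$ACG$ and $ACG_\ast$. For both Denjoy integrals and every nonzero countable
$\alpha$, we also find the exact complexity of the set of measurable
functions integrable in at most $\alpha$ steps, and the exact Borel class
of the integral on that set.
\end{abstract}

\maketitle

The theory of Denjoy integration rests on four classes of continuous
functions on the unit interval $I$. The classes $ACG_\ast$ and $ACG$ consist
of the primitives for the narrow Denjoy integral and for the wide
(Denjoy--Khintchine) integral, and $VBG_\ast$ and $VBG$ are their
counterparts for bounded variation. Walsh \cite{walsh} showed that
$ACG_\ast$ is not Borel, and Westrick \cite{W20} showed that all four classes
are $\Pi^1_1$-complete. Each carries a classical rank, which for $ACG_\ast$
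and $ACG$ counts the steps of totalization needed to recover a function
from its (approximate) derivative. A subscript $\alpha$ denotes the
functions of rank at most $\alpha$.

The exact complexity of such initial segments is known for the
Cantor-Bendixson rank \cite{CM,lempp} and for the Kechris-Woodin
differentiability rank \cite{W14}. The main theorem of \cite{W20} says that
$VBG_\alpha$, $VBG_{\ast\alpha}$ and $ACG_{\ast\alpha}$ are
$\Sigma^0_{2\alpha}$-complete for $\alpha>1$. For the fourth hierarchy,
Westrick proved that $ACG_\alpha$ is $\Sigma^0_{2\alpha}$-hard and belongs
to $\Sigma^0_{4\alpha}$. She asked for its exact complexity, and whether
this might be a natural rank whose complexity grows by more than two jumps
at each step.

We answer both questions. The growth is two jumps per step, but at
successor levels $ACG_\alpha$ is strictly more complicated than the other
three sets. Let $D_2(\Sigma^0_\xi)$ be the class of intersections of a
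$\Sigma^0_\xi$ set with a $\Pi^0_\xi$ set. Completeness for a class
relativized to $Y$ always refers to $Y$-computable reductions.

\begin{theorem}\label{thm:main}
Let $Y\in2^\omega$ and $0<\alpha<\omega_1^Y$. Then $ACG_\alpha$ is
\begin{enumerate}
\item $\Pi^0_3(Y)$-complete if $\alpha=1$;
\item $D_2(\Sigma^0_{2\alpha}(Y))$-complete if $\alpha>1$ is a successor;
\item $\Sigma^0_{2\alpha}(Y)$-complete if $\alpha$ is a limit.
\end{enumerate}
\end{theorem}

The new assertion is (2). Part (1) is proved in \cite{W20}, and the two
bounds given there coincide when $\alpha$ is a limit. By varying $Y$, one
obtains the boldface form of this theorem and the next two for all
countable $\alpha$.

The set $ACG_\alpha$ consists of the members of $VBG_\alpha$ with Lusin's
property $(N)$. This property is $\Pi^1_1$-complete \cite{HPZZ}. For
$ACG_\ast$, Westrick was able to replace it by Banach's condition $(S)$,
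which is $\Pi^0_3$. The main step towards Theorem \ref{thm:main} is to
measure the cost of $(N)$ at each level. The outcome shows that no single
Borel condition can do for $ACG$ what $(S)$ does for $ACG_\ast$.

\begin{theorem}\label{thm:N}
Let $\alpha$ be a successor with $1<\alpha<\omega_1^Y$. On $VBG_\alpha$,
property $(N)$ is equivalent to a $\Pi^0_{2\alpha}(Y)$ property.
Conversely, for each $\Pi^0_{2\alpha}(Y)$ set $C\subseteq\omega^\omega$
there is a $Y$-computable map $Z\mapsto F_Z$ into $VBG_\alpha$ such that
$F_Z$ has $(N)$ if and only if $Z\in C$.
\end{theorem}

Our methods also classify the integrands. Let $\D_\alpha$ and
$\D_{\ast\alpha}$ be the sets of measurable functions having a primitive in
$ACG_\alpha$ and in $ACG_{\ast\alpha}$ respectively. They lie in the Polish
space $M(I)$ of measurable functions under convergence in measure.

\begin{theorem}\label{thm:int}
Let $0<\alpha<\omega_1^Y$, and let $\E_\alpha$ be $\D_\alpha$ or
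$\D_{\ast\alpha}$.
\begin{enumerate}
\item If $\alpha>1$ is a successor, then $\E_\alpha$ is
$D_2(\Sigma^0_{2\alpha}(Y))$-complete. Otherwise it is
$\Sigma^0_{2\alpha}(Y)$-complete.
\item The least $\xi$ such that $f\mapsto\int_0^1f$ is
$\mathbf\Sigma^0_\xi$-measurable on $\E_\alpha$ is $2\alpha$.
\end{enumerate}
\end{theorem}

Part (1) is a level-by-level form of Westrick's theorem that the narrow
Denjoy integrable functions form a $\Pi^1_1$-complete set. Part (2) has the
same relation to the theorem of Dougherty and Kechris \cite{DK} that the
Denjoy integral is not a Borel operation.

Section \ref{sec:prelim} fixes notation and states the results that we
quote. In Section \ref{sec:CB} we code Borel sets into the
well-foundedness of trees whose Cantor-Bendixson structure is tightly
controlled. Section \ref{sec:hard} contains the lower bounds. Section
\ref{sec:desc} contains the upper bounds, which for $ACG_\alpha$ come from
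the Cantor-Bendixson derivatives of level sets. We end with questions in
Section \ref{sec:q}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $I=[0,1]$, and let $\mu$ be Lebesgue measure. Interiors and
neighborhoods are relative to $I$. A \emph{rational interval} is a closed
subinterval of $I$ with rational endpoints, possibly a single point. We put
$a_n=1-2^{-n}$ and $I_n=[a_n,a_{n+1}]$. The space $C(I)$ has the supremum
norm, and $M(I)$ has the metric $\int_I\min(1,|f-g|)$. Both have their usual
computable presentations. The $\gamma$th Cantor-Bendixson derivative of a
space $K$ is $K^{(\gamma)}$.

The oracle $Y$ is fixed from now on and omitted from the notation, so
``computable'' means $Y$-computable. Ordinals are identified with their
notations below a fixed, sufficiently large element of $\mathcal O^Y$. The
$\Sigma^0_1$ sets are the effectively open sets, and for $\xi>1$ the
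$\Sigma^0_\xi$ sets are the effective unions of sets from the classes
$\Pi^0_\eta$ with $\eta<\xi$. In $\omega^\omega$ we use $\Pi^0_0$ for the
decidable sets. Recall that $2(\lambda+n)=\lambda+2n$ when $\lambda$ is zero
or a limit. All our constructions are uniform in the codes of their inputs,
and all recursions on ordinals are effective transfinite recursions.

A set $B\subseteq\omega^\omega$ \emph{reduces to} a pair $(A,A')$ if some
computable map on $\omega^\omega$ sends $B$ into $A$ and its complement
$\neg B$ into $A'$. A set $A\in\Gamma$ is $\Gamma$-complete if every
$\Gamma$ subset of $\omega^\omega$ reduces to $(A,\neg A)$.

We use the standard fact that if $W(x)\in2^\omega$ lists the truth values
at $x$ of a uniform sequence of $\Sigma^0_\xi$ or $\Pi^0_\xi$ relations,
then for $n\geq1$ a $\Sigma^0_n$ property of $W(x)$ is a $\Sigma^0_{\xi+n}$
property of $x$. The following normal forms are also standard.

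\begin{lemma}\label{lem:nf}
Let $\xi\geq1$ and $A\subseteq\omega^\omega$.
\begin{enumerate}
\item If $A$ is $\Sigma^0_\xi$, then it is the disjoint union of a sequence
of sets in $\bigcup_{\eta<\xi}\Pi^0_\eta$.
\item If $A$ is $\Pi^0_{\xi+1}$, then there are sets
$A_{k,w}\in\bigcup_{\eta<\xi}\Pi^0_\eta$, for $k,w\in\omega$, with the
following properties. For each $k$, the sets $A_{k,w}$ are pairwise
disjoint and cover $A$. A point outside $A$ lies in $A_{k,w}$ for only
finitely many pairs $(k,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear for $\xi=1$. For $\xi>1$, write $A=\bigcup_nA_n$ with
$A_n\in\Pi^0_{\eta_n}$, where $1\leq\eta_0\leq\eta_1\leq\dots<\xi$. Apply
the induction hypothesis to the complement of $\bigcup_{j<n}A_j$, and
intersect the resulting sets with $A_n$. For (2), write $A$ as a decreasing
intersection of $\Sigma^0_\xi$ sets and apply (1) to each of them.
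\end{proof}

\subsection{The Denjoy hierarchies}

Let $F\in C(I)$, let $E\subseteq I$ be closed, and consider finite families
of non-overlapping intervals $[x_i,y_i]$ with endpoints in $E$. The function
$F$ is $VB$ on $E$ if the sums $\sum_i|F(y_i)-F(x_i)|$ are bounded. It is
$AC$ on $E$ if these sums tend to $0$ with $\sum_i(y_i-x_i)$. Using the
oscillation $\osc(F,[x_i,y_i])$ in place of $|F(y_i)-F(x_i)|$ gives the
notions $VB_\ast$ and $AC_\ast$.

\begin{definition}
Let $X$ be $VB$, $VB_\ast$, $AC$ or $AC_\ast$. Put $P^0_{F,X}=I$, and take
intersections at limit stages. Obtain $P^{\gamma+1}_{F,X}$ from
$P^\gamma_{F,X}$ by deleting the interior of each closed interval $J$ such
that $F$ is $X$ on $P^\gamma_{F,X}\cap J$. For $\alpha\geq1$, the four sets
$\{F:P^\alpha_{F,X}=\emptyset\}$ are called $VBG_\alpha$,
$VBG_{\ast\alpha}$, $ACG_\alpha$ and $ACG_{\ast\alpha}$ respectively.
\end{definition}

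Their unions over $\alpha<\omega_1$ are the classes $VBG$, $VBG_\ast$, $ACG$
and $ACG_\ast$; see \cite[Theorem VII.9.1]{saks} and \cite{W20}. By
compactness, each limit level is the union of the earlier levels.

The derivation can also be started from a closed interval $J\subseteq I$.
The resulting sets $P^\gamma_{F,X}(J)$ depend only on $F\uhr J$, and they
respect invertible affine changes of either variable. We use the next lemma
whenever functions are restricted or pasted together.

\begin{lemma}\label{lem:glue}
If $J$ is divided into finitely many non-overlapping closed intervals
$J_i$, then $P^\gamma_{F,X}(J)=\bigcup_iP^\gamma_{F,X}(J_i)$ for all
$\gamma$.
\end{lemma}
\begin{proof}
It suffices to treat two intervals. If $F$ is $X$ on closed sets
$E_0\subseteq J_0$ and $E_1\subseteq J_1$, then it is $X$ on $E_0\cup E_1$.
Indeed, at most one interval of a non-overlapping family runs from
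$E_0\setminus E_1$ to $E_1\setminus E_0$. If the two sets share a point,
this interval can be split there. If not, its length is bounded below by a
positive constant, and its contribution is at most $\osc(F,I)$. The lemma
follows by induction on $\gamma$.
\end{proof}

A function has property $(N)$ if it maps null sets to null sets. We need
the following classical facts about $F\in C(I)$ and closed $E\subseteq I$,
from Chapters VII--IX of \cite{saks}.
\begin{enumerate}
\item[(F1)] $F$ is $AC$ on $E$ if and only if it is $VB$ on $E$ and maps
null subsets of $E$ to null sets.
\item[(F2)] If $F$ is $VB$ (respectively $AC$) on $E$, then it agrees on
$E$ with a continuous function that is $VB$ (respectively $AC$) on $I$. By
Banach's indicatrix theorem, $E\cap F^{-1}(y)$ is then finite for almost
every $y$.
\item[(F3)] Functions in $ACG$ are approximately differentiable a.e. If the
approximate derivatives of two of them agree a.e.\ on an interval, then the
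functions differ by a constant there.
\end{enumerate}
By (F1), members of $ACG$ have $(N)$, and the $VB$ and $AC$ derivations of
a function with $(N)$ coincide. Thus, as noted in \cite{W20},
\begin{equation}\label{eq:N}
ACG_\alpha=\{F\in VBG_\alpha:F\text{ has }(N)\}.
\end{equation}

Let $\D$ be the set of $f\in M(I)$ that are a.e.\ equal to the approximate
derivative of some $F\in ACG$. Such an $F$ is a \emph{primitive} of $f$, and
$\int_a^bf=F(b)-F(a)$. We write $\int f$ for $\int_0^1f$. Requiring $F$ to
lie in $ACG_\alpha$, $ACG_\ast$ or $ACG_{\ast\alpha}$ defines $\D_\alpha$,
$\D_\ast$ and $\D_{\ast\alpha}$. In the starred cases $F$ is differentiable
a.e.\ in the ordinary sense. We have $\D_1=\D_{\ast1}=L^1$, and it is
convenient to put $\D_{\ast0}=\{0\}$.

These are the results of Westrick that we use.

\begin{theorem}[\cite{W20}]\label{thm:W}
Let $\alpha\geq1$.
\begin{enumerate}
\item $VBG_\alpha$ is $\Sigma^0_{2\alpha}$, uniformly in $\alpha$.
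\item Every $\Sigma^0_{2\alpha}$ subset of $\omega^\omega$ reduces to
$(ACG_{\ast\alpha},\neg VBG_\alpha)$.
\item $ACG_1$ is $\Pi^0_3$-complete.
\end{enumerate}
\end{theorem}

\section{Cantor-Bendixson rank and well-foundedness}\label{sec:CB}

For a tree $T\subseteq\omega^{<\omega}$, let $[T]$ be its set of infinite
paths and let $\overline T=T\cup[T]$. We give $\overline T$ the topology
generated by the cones $\{z:\sigma\preceq z\}$, for $\sigma\in T$, and their
complements. Its isolated points are the nodes with finitely many children.
This section proves the following proposition.

\begin{prop}\label{prop:tree}
Let $\beta\geq1$, and let $B\subseteq\omega^\omega$ be
$\Sigma^0_{2\beta+1}$. From $Z\in\omega^\omega$ one can compute a nonempty
tree $T$ such that $\overline T^{(\beta)}$ has at most one point, and $T$
is well-founded if and only if $Z\in B$.
\end{prop}

\subsection{Conditions}

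The bookkeeping below, which uses finite sets of statements and chained
witnesses, is modelled on Westrick's construction of trees with prescribed
limsup rank \cite{W14}.

A \emph{statement of level $\gamma$} is a $\Pi^0_{2\gamma}$ subset of
$\omega^\omega$, given by $\gamma$ and a code. Once $Z$ is fixed, we call a
statement \emph{true} if it contains $Z$. A \emph{condition} is a finite set
of statements. Its level is the largest level of a member, or $0$ if it is
empty. A condition is \emph{true} if all its members are true, and
\emph{$\gamma$-true} if all its members of level at most $\gamma$ are true.
Being $0$-true is decidable from $Z$.

For each statement $\phi$ of level $\delta+1$, fix statements $\phi_{k,w}$
of level $\delta$ as in Lemma \ref{lem:nf}(2). For each statement $\phi$ of
limit level, fix statements $\phi_k$ of lower levels with
$\phi=\bigcap_k\phi_k$. We regard the complement of a statement of level
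$\gamma$ as a statement of level $\gamma+1$.

\begin{definition}
Let $p$ be a condition. List its members of successor level as
$\phi^1,\dots,\phi^r$, with the levels non-increasing. Given $m\in\omega$
and $\vec w\in\omega^r$, put
$$k_i=m+w_1+\dots+w_{i-1}\qquad(1\leq i\leq r+1).$$
The condition $p[m,\vec w]$ consists of the members of $p$, the statements
$\phi^i_{k_i,w_i}$ for $1\leq i\leq r$, and the statements $\phi_k$ for
$\phi\in p$ of limit level and $k\leq k_{r+1}$.
\end{definition}

Note that $p[m,\vec w]$ has the same level as $p$.

\begin{lemma}\label{lem:split}
The following hold for every $Z$.
\begin{enumerate}
\item If $p$ is true, then for each $m$ there is exactly one $\vec w$ such
that $p[m,\vec w]$ is true.
\item If $\gamma\geq1$ and $p$ is not $\gamma$-true, then there is
$\delta<\gamma$ such that $p[m,\vec w]$ is $\delta$-true for only finitely
many $(m,\vec w)$.
\item Suppose that $p_0,p_1,\dots$ are $0$-true, and that each $p_{j+1}$
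includes some $p_j[m,\vec w]$ with $m\geq j$. Then every $p_j$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $i$ and $k$, exactly one $\phi^i_{k,w}$ is true. This
determines $w_1,\dots,w_r$ in turn. The added statements $\phi_k$ are all
true.

(2) Let $\phi\in p$ be false and of level at most $\gamma$. If its level is
$0$, take $\delta=0$. If its level is a limit, take $\delta$ to be the level
of a false $\phi_k$. This statement belongs to $p[m,\vec w]$ whenever
$m+w_1+\dots+w_r\geq k$.

Otherwise $\phi=\phi^i$ has level $\delta+1$ for some $\delta$. If
$p[m,\vec w]$ is $\delta$-true, then $\phi^j_{k_j,w_j}$ is true for all
$j\geq i$, because the levels are non-increasing. The case $j=i$ leaves
finitely many possibilities for $(k_i,w_i)$, and hence for
$(m,w_1,\dots,w_i)$. Each of these allows at most one choice of
$w_{i+1},\dots,w_r$.

(3) Suppose that $\phi$ is a false member of $\bigcup_jp_j$ of least level.
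This level is not $0$. If it is a limit, the union contains every $\phi_k$.
If it is a successor, the union contains statements $\phi_{k,w}$ with $k$
arbitrarily large. In either case these statements are true by minimality,
so $\phi$ is true, a contradiction.
\end{proof}

\subsection{The trees}

We first build a tree of the right shape whose nodes are described by
conditions.

\begin{lemma}\label{lem:outer}
Let $\beta$ and $B$ be as in Proposition \ref{prop:tree}. There is a
computable family of conditions $q_\sigma$, for
$\sigma\in\omega^{<\omega}$, of levels less than $\beta$, with
$q_\emptyset=\emptyset$ and $q_\sigma\subseteq q_{\sigma\cat m}$, such that
the following holds for every $Z$. Let
$U=\{\sigma:q_\sigma\text{ is true}\}$. Call $\sigma\in U$ \emph{wide} if
for each $\gamma<\beta$ there are infinitely many $m$ such that
$q_{\sigma\cat m}$ is $\gamma$-true.
\begin{enumerate}
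\item If $Z\in B$, then $U$ has no path and at most one wide node.
\item If $Z\notin B$, then $U$ has exactly one path and no wide node.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=\bigcup_k\phi^k$, where each $\phi^k$ has level $\beta$.

{\bf Case 1.} Suppose that $\beta$ is a limit. Let $q_\sigma$ consist of
the statements $\neg\phi^k_{\sigma(k)}$ and $\phi^k_j$, for $k<|\sigma|$ and
$j<\sigma(k)$. Then $U$ is a chain, and it is infinite exactly when
$Z\notin B$. If $\sigma\cat m\in U$, then the false statement
$\phi^{|\sigma|}_m$ belongs to $q_{\sigma\cat m'}$ for all $m'>m$, so
$\sigma$ is not wide. Thus only a last node of $U$ can be wide.

{\bf Case 2.} Suppose that $\beta=\delta+1$. From the truth values of the
statements $\phi^k_{j,w}$, compute a sequence $e\in\omega^\omega$ in which
each $k$ occurs once, and once more for each pair $(j,w)$ such that
$\phi^k_{j,w}$ is true. Then $Z\in B$ if and only if
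$\liminf_se(s)<\infty$. Define
$$\rho_0=\emptyset,\qquad\rho_{s+1}=(\rho_s\uhr e(s))\cat s,$$
where $\rho\uhr k=\rho$ if $|\rho|\leq k$. The set $V=\{\rho_s:s\in\omega\}$
is a tree.

If $e(s)\geq k$ for all large $s$, then all but finitely many $\rho_s$
extend a single string $\tau_k$ of length $k$. So if $e(s)\to\infty$, then
$\bigcup_k\tau_k$ is the only path of $V$, and every node has finitely many
children. If $\liminf_se(s)=k$, then $\rho_{s+1}=\tau_k\cat s$ for
infinitely many $s$, and each child of $\tau_k$ has finitely many extensions
in $V$. In this case $V$ has no path, and $\tau_k$ is its only node with
infinitely many children.

The relation $\rho\in V$ is $\Sigma^0_{2\delta+1}$ in $Z$. By Lemma
\ref{lem:nf}(1), it is the disjoint union of statements $\psi_{\rho,w}$ of
level $\delta$, for $w\in\omega$. For
$\sigma=(\langle n_0,w_0\rangle,\dots,\langle n_{l-1},w_{l-1}\rangle)$, put
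$$q_\sigma=\{\psi_{(n_0,\dots,n_i),w_i}:i<l\}.$$
Then $U$ is isomorphic to $V$, and the wide nodes of $U$ are those with
infinitely many children.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
To each $t\in\omega^{<\omega}$ we assign a string $t^\ast$ of the same
length and a condition $p_t$ of level less than $\beta$. Both are empty when
$t$ is empty. Given $p_t$, identify the numbers $n$, computably and
bijectively, with the pairs $(m,\vec w)$ for which $p_t[m,\vec w]$ is
defined. Put
$$(t\cat n)^\ast=t^\ast\cat m,\qquad
p_{t\cat n}=p_t[\,|t|+m,\vec w\,]\cup q_{t^\ast\cat m}.$$
Let $T^\gamma=\{t:p_t\text{ is $\gamma$-true}\}$. These are trees, decreasing
in $\gamma$, and $T=T^0$ is computable from $Z$.

By Lemma \ref{lem:split}(1), the map $t\mapsto t^\ast$ is an isomorphism
from $T^\beta$ onto $U$. By Lemma \ref{lem:split}(3), $[T]=[T^\beta]$. Hence
$T$ is well-founded if and only if $Z\in B$.

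We claim that for all $\gamma\leq\beta$,
\begin{equation}\label{eq:CB}
\overline T^{(\gamma)}\subseteq T^\gamma\cup[T].
\end{equation}
First note a consequence of \eqref{eq:CB} for an ordinal $\delta$: a node
$t$ with only finitely many children in $T^\delta$ is not in
$\overline T^{(\delta+1)}$. Indeed, removing the cones above those children
from the cone above $t$ leaves a neighborhood of $t$ with no other point of
$T^\delta\cup[T]$. Now \eqref{eq:CB} is trivial for $\gamma=0$. If
$\gamma\geq1$ and $t\in T\setminus T^\gamma$, then Lemma \ref{lem:split}(2)
gives $\delta<\gamma$ such that $t$ has finitely many children in
$T^\delta$. So \eqref{eq:CB} follows by induction.

Finally, suppose that $t\in T^\beta$ and $t^\ast$ is not wide. Choose
$\delta<\beta$, at least the level of $p_t$, such that $q_{t^\ast\cat m}$ is
$\delta$-true for only finitely many $m$. By Lemma \ref{lem:split}(1), each
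such $m$ accounts for only one child of $t$ in $T^\delta$. Thus
$t\notin\overline T^{(\beta)}$. It follows that $\overline T^{(\beta)}$ maps
injectively into the set of paths and wide nodes of $U$, which has at most
one element.
\end{proof}

\section{Hardness results}\label{sec:hard}

\subsection{Hardness of the $ACG$ hierarchy}

We turn a nonempty tree $T$ into a function $H_T$. Each point of
$\overline T$ will correspond to a closed set on which $H_T$ rises
monotonically from $0$ to $1$. For a node the rise is Lipschitz, while for a
path it takes place on a null set. The $VB$ derivation cannot tell these two
behaviors apart, but property $(N)$ can. For other constructions of
functions with controlled failures of $(N)$, see \cite{HPZZ,PWY}.

\begin{prop}\label{prop:H}
From a nonempty tree $T$ one can compute a continuous $H_T:I\to I$, fixing
$0$ and $1$, with the following properties.
\begin{enumerate}
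\item $H_T$ has $(N)$ if and only if $T$ is well-founded.
\item If $\beta\geq1$ and $\overline T^{(\beta)}$ has at most one point,
then $H_T$ is non-decreasing on $P^\beta_{H_T,VB}$.
\end{enumerate}
\end{prop}
\begin{proof}
Enumerate $\omega^{<\omega}$ computably and without repetitions as
$\sigma_0,\sigma_1,\dots$, with each string after its proper initial
segments. At stage $s$ we have a division of $I$ into finitely many rational
intervals, called pieces, and a continuous $H_s:I\to I$ that is linear on
each piece. Some pieces are labelled by nodes of $T$. At stage $0$, the only
piece is $I$, its label is the root, and $H_0(x)=x$.

At a stage $s\geq1$ with $\sigma_s\notin T$, nothing changes. If
$\sigma_s\in T$, let $\tau$ be its parent, and cut each piece labelled $\tau$
into $2^s$ equal parts. Treat each part $[a,b]$ as follows. Let
$u=H_{s-1}(a)$, $v=H_{s-1}(b)$ and $c=(u+v)/2$. Cut the concentric
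subinterval of length $2^{-s-1}(b-a)$ into thirds, so that $[a,b]$ is
divided into five pieces. At their six endpoints, from left to right, give
$H_s$ the values
$$u,\quad c,\quad u,\quad v,\quad c,\quad v.$$
Label the first and fifth pieces $\tau$, label the third $\sigma_s$, and
leave the other two unlabelled. Nothing changes elsewhere. Since
$\|H_s-H_{s-1}\|_\infty\leq2^{-s}$, the limit $H_T=\lim_sH_s$ is computable
from $T$.

Let $E_{\sigma,s}$ be the union of the pieces labelled $\sigma$ at stage $s$.
For fixed $s$ these closed sets are pairwise disjoint. Since all parts
$[a,b]$ are divided in the same proportions, induction on $s$ gives
\begin{equation}\label{eq:cdf}
H_s(x)=\frac{\mu(E_{\sigma,s}\cap[0,x])}{\mu(E_{\sigma,s})}
\qquad\text{for }x\in E_{\sigma,s}.
\end{equation}
For $\sigma=\sigma_s\in T$, put $D_\sigma=E_{\sigma,s}$. Then
$0<\mu(D_\sigma)\leq2^{-s}$, and for all $t\geq s$,
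\begin{equation}\label{eq:mass}
\mu(E_{\sigma,t})\geq\mu(D_\sigma)\prod_{j\geq1}(1-2^{-j-1})
\geq\mu(D_\sigma)/2.
\end{equation}

Let $E=\bigcap_s\bigcup_\sigma E_{\sigma,s}$, a decreasing intersection of
closed sets. The successive labels of a point $x\in E$ extend one another.
Call their union $\pi(x)\in\overline T$. The preimage under $\pi$ of the cone
above $\sigma$ is $E\cap D_\sigma$, which is clopen in $E$. So $\pi$ is
continuous.

If $\sigma\in T$, then $\pi^{-1}(\sigma)\subseteq E_{\sigma,t}$ for all large
$t$. By \eqref{eq:cdf} and \eqref{eq:mass}, $H_T$ is non-decreasing and
Lipschitz on $\pi^{-1}(\sigma)$. If $z\in[T]$, then
$\pi^{-1}(z)=\bigcap_kD_{z\uhr k}$ is a null set, and $H_T$ is non-decreasing
on it by \eqref{eq:cdf}. Moreover, $H_T$ maps it onto $I$. To see this, let
$y\in I$, write $z\uhr k=\sigma_{s_k}$, and use \eqref{eq:cdf} to choose
$x_k\in D_{z\uhr k}$ with $H_{s_k}(x_k)=y$. Any cluster point $x$ of this
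sequence has $\pi(x)=z$ and $H_T(x)=y$.

Near a point outside $E$, the function $H_T$ equals some $H_s$. So if $T$ is
well-founded, then $I$ is a countable union of sets on which $H_T$ is
Lipschitz, and $H_T$ has $(N)$. If $T$ has a path, we have just seen that
$(N)$ fails. This proves (1).

Write $P^\gamma=P^\gamma_{H_T,VB}$. Since $H_T$ is non-decreasing on every
fiber of $\pi$, part (2) will follow from
$$P^\gamma\subseteq\pi^{-1}\big(\overline T^{(\gamma)}\big)
\qquad(\gamma\geq1).$$
We already know that $P^1\subseteq E$. Suppose that $\pi(x)$ is a node
$\sigma$ with finitely many children. Take a stage $s$ by which $\sigma$ and
all these children have appeared. All later changes occur in the closed set
$\bigcup_{\tau\neq\sigma}E_{\tau,s}$, which omits $x$. So $H_T=H_s$ near $x$,
and $x\notin P^1$. This proves the case $\gamma=1$. Assume the inclusion for
$\gamma$, and suppose that $x\in P^\gamma$ and $\pi(x)$ is isolated in
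$\overline T^{(\gamma)}$. By continuity of $\pi$, some neighborhood of $x$ in
$P^\gamma$ lies in a single fiber, where $H_T$ is monotone. Hence
$x\notin P^{\gamma+1}$. Limit stages are immediate.
\end{proof}

\begin{prop}\label{prop:hardN}
Let $\alpha=\beta+1>1$, and let $C\subseteq\omega^\omega$ be
$\Pi^0_{2\alpha}$. From $Z$ one can compute $F\in VBG_\alpha$ such that $F$
has $(N)$ if and only if $Z\in C$.
\end{prop}
\begin{proof}
Write $C=\bigcap_nB_n$ with $B_n\in\Sigma^0_{2\beta+1}$. Let $T_n$ be the
tree given by Proposition \ref{prop:tree} for $B_n$ and $Z$. Define $F(1)=1$
and
$$F(a_n+2^{-n-1}x)=a_n+2^{-n-1}H_{T_n}(x)\qquad(x\in I,\ n\in\omega).$$
This function is continuous and computable from $Z$. It has $(N)$ exactly
when every $T_n$ is well-founded, that is, when $Z\in C$.

By Lemma \ref{lem:glue}, $P^\beta_{F,VB}\setminus\{1\}$ is the union of the
sets $P^\beta_{F,VB}(I_n)$. The function $F$ is non-decreasing on each of
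these by Proposition \ref{prop:H}(2), and $F(I_n)\subseteq I_n$. So $F$ is
non-decreasing on all of $P^\beta_{F,VB}$, and $P^{\beta+1}_{F,VB}$ is empty.
\end{proof}

\subsection{Hardness of the hierarchies of integrands}

The idea of coding Borel sets into the values of integrals is due to
Dougherty and Kechris \cite{DK}. We use conditions to do the coding with the
least possible rank.

For $g\in\D_\ast$, put $\|g\|=\sup_x|\int_0^xg|$. Given a sequence $(g_n)$ in
$M(I)$, define $\bigoplus_ng_n$ by cutting each $I_n$ into $2^{n+1}$ equal
parts, and using on each part $[a,b]$ the function
$$x\mapsto\frac{2^{-n-1}}{b-a}\,g_n\!\left(\frac{x-a}{b-a}\right).$$
This operation is computable in $M(I)$, because the terms from the $n$th
onward affect only a set of measure $2^{-n}$.

\begin{lemma}\label{lem:sum}
Suppose that $g_n\in\D_{\ast\gamma}$ and $\|g_n\|\leq2$ for all $n$. Let
$g=\bigoplus_ng_n$ and $s_n=\sum_{j<n}\int g_j$.
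\begin{enumerate}
\item If $(s_n)$ diverges, then $g\notin\D$.
\item If $(s_n)$ converges, then $g\in\D_{\ast(\gamma+1)}$,
$\int g=\lim_ns_n$, and $\|g\|\leq1+\sup_n|s_n|$.
\item If $(s_n)$ converges, and for some $\delta<\gamma$ all but finitely
many $g_n$ are in $\D_{\ast\delta}$, then $g\in\D_{\ast\gamma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pasting together rescaled primitives of the $g_n$ gives a continuous
function $G$ on $[0,1)$ with $G(a_n)=s_n$. By (F3), any primitive of $g$
differs from $G$ by a constant. This proves (1).

Each value of $G$ on $I_n$ is within $2^{-n}$ of a number between $s_n$ and
$s_{n+1}$. So if $(s_n)$ converges, then $G$ extends continuously to $I$ and
satisfies the stated bound. Under the hypothesis of (3), Lemma
\ref{lem:glue} gives $P^\gamma_{G,AC_\ast}\subseteq\{1\}$. If $\delta=0$, then
$G$ is constant near $1$. If $\delta>0$, then $1$ is not a limit point of
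$P^\delta_{G,AC_\ast}$. Either way $1\notin P^{\delta+1}_{G,AC_\ast}$, which
proves (3). Applying (3) to the ordinals $\gamma<\gamma+1$ finishes (2).
\end{proof}

\begin{prop}\label{prop:code}
For each condition $p$, one can compute from $Z$ a function $h_p\in M(I)$.
For each $\delta$, each condition $p$ of level at most $\delta$ and each
$\Pi^0_{2\delta+1}$ set $Q$, one can compute from $Z$ a function
$h_{p,Q}\in M(I)$. They have the following properties.
\begin{enumerate}
\item $h_p\in\D_{\ast(\ell+1)}$, where $\ell$ is the level of $p$, and
$h_{p,Q}\in\D_{\ast(\delta+1)}$. Both have norm at most $2$.
\item $\int h_p=1$ if $p$ is true, and $\int h_{p,Q}=1$ if $p$ is true and
$Z\in Q$. Otherwise these integrals are $0$.
\item If $p$ is not $\gamma$-true, then $h_p$ and $h_{p,Q}$ are in
$\D_{\ast\gamma}$.
\end{enumerate}
\end{prop}
\begin{proof}
For $p$ of level $0$, let $h_p$ be the constant $1$ if $p$ is true, and $0$
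otherwise. We continue by recursion. The functions $h_{p,Q}$ for $\delta$ are
defined after the $h_p$ of level $\delta$ and before those of level
$\delta+1$.

Every step has the same form. We choose a condition $b$, conditions $q_m$,
and possibly sets $Q_m$. We put $r_{m,\vec w}=b[m,\vec w]\cup q_m$, and let
$g_{m,\vec w}$ be $h_{r_{m,\vec w}}$, or $h_{r_{m,\vec w},Q_m}$ if the $Q_m$
are present. The new function $h$ is obtained by applying $\bigoplus$ to the
sequence consisting of $h_b$ followed by all the functions $-g_{m,\vec w}$.

The events ``$q_m$ is true (and $Z\in Q_m$)'' will be pairwise disjoint. By
Lemma \ref{lem:split}(1), at most one $g_{m,\vec w}$ has integral $1$, and
there is one exactly when $b$ is true and one of the events occurs. So all
partial sums in Lemma \ref{lem:sum} are $0$ or $1$, and they converge. Hence
$h\in\D_\ast$ and $\|h\|\leq2$. Also $\int h=1$ if $b$ is true and none of the
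events occurs, and $\int h=0$ otherwise. Furthermore,
\begin{equation}\label{eq:false}
\text{if $b$ is not $\gamma$-true, then }h\in\D_{\ast\gamma}.
\end{equation}
Indeed, all the terms then lie in $\D_{\ast\gamma}$. If $\gamma=0$, this
means that $h=0$. If $\gamma>0$, apply Lemma \ref{lem:split}(2), property (3)
of the terms, and Lemma \ref{lem:sum}(3). It remains to make the choices and
check the other rank bounds.

{\bf Case 1.} We define $h_{p,Q}$. Write $\neg Q$ as a disjoint union of
statements $\psi_m$ of level $\delta$, and take $b=p$ and $q_m=\{\psi_m\}$.
All the terms are in $\D_{\ast(\delta+1)}$. At most one $r_{m,\vec w}$ is
$\delta$-true, so all but finitely many terms are in $\D_{\ast\delta}$. Hence
$h\in\D_{\ast(\delta+1)}$. Property (3) is \eqref{eq:false}.

In the other two cases we define $h_p$ for $p$ of level $\ell>0$. Let $\phi$
be the intersection of the members of $p$ of level $\ell$, and let $b$
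consist of the remaining members. The events will partition $\neg\phi$, which
gives (2). All the terms will lie in $\D_{\ast\ell}$, which gives (1). In view
of \eqref{eq:false}, for (3) we need only show that $h\in\D_{\ast\ell}$ when
$b$ is true and $\phi$ is false.

{\bf Case 2.} Suppose that $\ell=\delta+1$. Let $\psi_0=\omega^\omega$, and
let $\psi_1,\psi_2,\dots$ list the $\phi_{k,w}$, one for each pair $(k,w)$.
Take $q_m=\{\psi_m\}$ and $Q_m=\bigcap_{j>m}\neg\psi_j$. The statement $\phi$
is false exactly when there is a last true $\psi_m$, so the events partition
$\neg\phi$. If $b$ is true and $\phi$ is false, then only finitely many
$r_{m,\vec w}$ are $\delta$-true, and Lemma \ref{lem:sum}(3) applies.

{\bf Case 3.} Suppose that $\ell$ is a limit. Take
$q_m=\{\phi_0,\dots,\phi_{m-1},\neg\phi_m\}$. Suppose that $b$ is true and
$\phi_k$ is false. Let $\delta<\ell$ be at least the levels of $b$ and
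$\phi_k$. If $r_{m,\vec w}$ is $\delta$-true, then $m\leq k$, and $\vec w$ is
determined by $m$. Again Lemma \ref{lem:sum}(3) applies.
\end{proof}

\begin{prop}\label{prop:hardint}
For $\alpha\geq1$, every $\Sigma^0_{2\alpha}$ subset of $\omega^\omega$
reduces to $(\D_{\ast\alpha},\neg\D)$. If $\alpha>1$ is a successor, so does
every $\Pi^0_{2\alpha}$ subset.
\end{prop}
\begin{proof}
Let $A$ be $\Sigma^0_{2\alpha}$, and let $\phi=\neg A$. If $\alpha$ is a
successor, let $p_n$ run through the conditions $\{\phi_{k,w}\}$. If $\alpha$
is a limit, let $p_n=\{\phi_0,\dots,\phi_n\}$. Put $f=\bigoplus_nh_{p_n}$. All
its terms lie in $\D_{\ast\alpha}$. If $Z\in A$, then for some $\delta<\alpha$
only finitely many $p_n$ are $\delta$-true, so $f\in\D_{\ast\alpha}$ by Lemma
\ref{lem:sum}(3). If $Z\notin A$, then infinitely many terms have integral
$1$, so $f\notin\D$.

Now let $\alpha=\beta+1>1$, and let $C$ be $\Pi^0_{2\alpha}$. Its complement
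is a countable union of $\Pi^0_{2\beta+1}$ sets. Applying Lemma
\ref{lem:nf}(2) to each of them gives sets $Q_{n,j}$, each
$\Pi^0_{2\delta+1}$ for some $\delta<\beta$, such that
$$Z\in C\iff\text{for every $n$, the set }\{j:Z\in Q_{n,j}\}
\text{ is finite}.$$
Form a sequence that has, for each pair $(n,j)$, the two consecutive terms
$2^{-n}h_{\emptyset,Q_{n,j}}$ and $-2^{-n}h_{\emptyset,Q_{n,j}}$. All the
terms lie in $\D_{\ast\beta}$. The series of their integrals converges if and
only if its terms tend to $0$, which happens exactly when $Z\in C$. By Lemma
\ref{lem:sum}, applying $\bigoplus$ gives the reduction.
\end{proof}

\section{Descriptive results}\label{sec:desc}

\subsection{Descriptive complexity of the $ACG$ hierarchy}

Testing absolute continuity directly on the sets $P^\beta_{F,VB}$ costs one
quantifier too many. We work instead with the level sets $L_y=F^{-1}(y)$, and
integrate over $y$.

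\begin{lemma}\label{lem:levels}
If $F\in VBG_\alpha$, then $L_y^{(\alpha)}=\emptyset$ for almost every $y$.
\end{lemma}
\begin{proof}
Write $P^\beta=P^\beta_{F,VB}$. By (F2), almost every $y$ has the following
property: $L_y\cap P^\beta\cap J$ is finite whenever $\beta<\alpha$, $J$ is a
rational interval, and $F$ is $VB$ on $P^\beta\cap J$. For such $y$, every
limit point of $L_y\cap P^\beta$ lies in $P^{\beta+1}$. By induction,
$L_y^{(\beta)}\subseteq P^\beta$ for all $\beta\leq\alpha$.
\end{proof}

Let $\nu$ be the probability measure on $\mathbb R$ with density
$e^{-|y|}/2$. It has the same null sets as $\mu$. For a finite union $K$ of
rational intervals, put
$$m_\beta(F,K)=\nu\{y:L_y^{(\beta)}\cap K\neq\emptyset\}.$$
The next proof shows in particular that the set being measured is Borel. It
combines the usual count of two quantifiers per Cantor-Bendixson derivative
\cite{CM,lempp} with the fact that measure quantifiers preserve the Borel
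classes (see \cite{kechris}).

\begin{lemma}\label{lem:m}
For rational $r$, the relation $m_\beta(F,K)<r$ is $\Sigma^0_1$ if $\beta=0$,
and $\Sigma^0_{2\beta}$ if $\beta\geq1$, uniformly in $\beta$, $K$ and $r$.
\end{lemma}
\begin{proof}
The number $m_0(F,K)=\nu(F(K))$ is computable from $F$ and $K$. For the other
cases, define relations $\Phi_\beta(F,y,J)$, where $J$ is a rational interval,
as follows.
\begin{itemize}
\item $\Phi_0(F,y,J)$ says that $y\leq\min F(J)$ or $y\geq\max F(J)$.
\item $\Phi_{\beta+1}(F,y,J)$ says that for some $k$, every family of $k$
pairwise disjoint rational subintervals of $J$ has a member $J'$ with
$\Phi_\beta(F,y,J')$.
\item For limit $\lambda$, $\Phi_\lambda(F,y,J)$ says that
$\Phi_\beta(F,y,J)$ holds for some $\beta<\lambda$.
\end{itemize}
Then $\Phi_0$ is $\Pi^0_1$, and $\Phi_\beta$ is $\Sigma^0_{2\beta}$ for
$\beta\geq1$.

Fix $F$, and exclude the countably many $y$ that are the minimum or maximum
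of $F$ on a rational interval. For the other $y$, the set $L_y$ contains no
rational. Thus $L_y^{(\beta+1)}\cap J$ is empty if and only if
$L_y^{(\beta)}\cap J$ is finite. By induction, using compactness at limits,
$\Phi_\beta(F,y,J)$ holds if and only if $L_y^{(\beta)}\cap J=\emptyset$.

It remains to recall why $\nu(S_F)>r$ is a $\Sigma^0_\xi$ relation when
$S\subseteq C(I)\times\mathbb R$ is $\Sigma^0_\xi$ and $S_F$ is its section at
$F$. For $\xi=1$, approximate $S$ by finite unions of basic open rectangles.
For $\xi>1$, write $S$ as an increasing union of sets $S^n\in\Pi^0_{\xi_n}$
with $1\leq\xi_n<\xi$. Then $\nu(S_F)>r$ if and only if
$\nu(\neg S^n_F)\leq1-r'$ for some $n$ and some rational $r'>r$. By induction,
this last inequality is $\Pi^0_{\xi_n}$. Apply this to the conjunction of the
relations $\Phi_\beta(F,y,J)$ over the intervals $J$ that make up $K$.
\end{proof}

\begin{definition}
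A function $F\in C(I)$ has property $(N_\beta)$ if for every rational
interval $J$ and every $\eps>0$ there is $\theta>0$ such that
$$m_\beta(F,K)\geq m_\beta(F,J)-\eps$$
whenever $K\subseteq J$ is a finite union of rational intervals with
$\mu(J\setminus K)<\theta$.
\end{definition}

\begin{prop}\label{prop:Nbeta}
A function $F\in VBG_\alpha$ has $(N)$ if and only if it has $(N_\beta)$ for
all $\beta<\alpha$.
\end{prop}
\begin{proof}
For $\beta<\alpha$ and a rational interval $J$, let
$g_{\beta,J}(y)=\min(L_y^{(\beta)}\cap J)$ whenever this set is nonempty. Let
$S_{\beta,J}$ be the set of $y$ for which it has exactly one point. The partial
function $g_{\beta,J}$ and the set $S_{\beta,J}$ are Borel, since both can be
described by saying which rational intervals meet $L_y^{(\beta)}$.

Suppose that $F$ has $(N)$. Since $g_{\beta,J}^{-1}(A)\subseteq F(A)$, the
finite Borel measure $A\mapsto\nu(g_{\beta,J}^{-1}(A))$ is absolutely
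continuous with respect to $\mu$. For $K\subseteq J$ we have
$$m_\beta(F,J)-m_\beta(F,K)\leq\nu\big(g_{\beta,J}^{-1}(J\setminus K)\big),$$
and $(N_\beta)$ follows.

Conversely, assume $(N_\beta)$ for all $\beta<\alpha$. Consider the finite
Borel measure
$$\rho_{\beta,J}(A)=\nu\{y\in S_{\beta,J}:g_{\beta,J}(y)\in A\}.$$
If $A\subseteq J$ is compact and null, there are finite unions
$K\subseteq J\setminus A$ of rational intervals with $\mu(J\setminus K)$
arbitrarily small. If $y\in S_{\beta,J}$ and $g_{\beta,J}(y)\in A$, then
$L_y^{(\beta)}$ meets $J$ but not $K$. Therefore
$$\rho_{\beta,J}(A)\leq m_\beta(F,J)-m_\beta(F,K),$$
and $(N_\beta)$ gives $\rho_{\beta,J}(A)=0$. By inner regularity,
$\rho_{\beta,J}$ vanishes on all Borel null sets.

Now let $A\subseteq I$ be a Borel null set. Suppose that $y=F(x)$ with
$x\in A$, and that $L_y^{(\alpha)}=\emptyset$. Then $x$ is an isolated point of
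$L_y^{(\beta)}$ for some $\beta<\alpha$. So for some $J$ we have
$y\in S_{\beta,J}$ and $g_{\beta,J}(y)=x\in A$. Together with Lemma
\ref{lem:levels}, this covers $F(A)$ by countably many null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Property $(N_\beta)$ holds if and only if, for all rational intervals $J$ and
all rationals $r<r'$,
$$m_\beta(F,J)<r'\quad\text{or}\quad
\exists\theta\,\forall K\,
\big[\mu(J\setminus K)<\theta\implies m_\beta(F,K)\geq r\big].$$
Here $\theta$ ranges over positive rationals, and $K$ over finite unions of
rational subintervals of $J$. By Lemma \ref{lem:m}, $(N_0)$ is $\Pi^0_3$, and
$(N_\beta)$ is $\Pi^0_{2\beta+2}$ for $\beta\geq1$. As $\alpha\geq2$, the
conjunction over $\beta<\alpha$ is $\Pi^0_{2\alpha}$. Proposition
\ref{prop:Nbeta} now gives the first assertion. The second is Proposition
\ref{prop:hardN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
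Part (1) is Theorem \ref{thm:W}(3). Let $\alpha>1$ be a successor. By
\eqref{eq:N}, Theorem \ref{thm:W}(1) and Theorem \ref{thm:N}, the set
$ACG_\alpha$ is $D_2(\Sigma^0_{2\alpha})$. Given $A\in\Sigma^0_{2\alpha}$ and
$C\in\Pi^0_{2\alpha}$, take the function provided by Theorem \ref{thm:W}(2)
for $A$ and the function provided by Proposition \ref{prop:hardN} for $C$.
Rescale them to the two halves of $I$, adding a constant to the second to make
the result continuous. By Lemma \ref{lem:glue}, the result is in $ACG_\alpha$
if and only if $Z\in A\cap C$. This proves (2).

If $\alpha$ is a limit, then $ACG_\alpha=\bigcup_{0<\beta<\alpha}ACG_\beta$ is
$\Sigma^0_\alpha=\Sigma^0_{2\alpha}$, and it is complete by Theorem
\ref{thm:W}(2).
\end{proof}

\subsection{Descriptive complexity of the hierarchies of integrands}

We treat the two integrals together. In the \emph{wide case}, let $\E=\D$,
$\E_\alpha=\D_\alpha$ and $X=AC$. In the \emph{narrow case}, let $\E=\D_\ast$,
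$\E_\alpha=\D_{\ast\alpha}$ and $X=AC_\ast$. Since the primitive is no longer
given, the recursion has to keep track of the integral as well as the rank.

\begin{prop}\label{prop:upint}
Uniformly in $\alpha\geq1$, there are a $\Sigma^0_{2\alpha}$ set
$A_\alpha\subseteq M(I)$, a $\Pi^0_{2\alpha}$ set $C_\alpha\subseteq M(I)$ and
a $\Sigma^0_{2\alpha}$ relation $R_\alpha\subseteq M(I)\times\mathbb Q$ such
that
\begin{enumerate}
\item $\E\subseteq C_\alpha$ and $\E_\alpha=A_\alpha\cap C_\alpha$;
\item for $f\in\E_\alpha$, $R_\alpha(f,r)$ holds if and only if $\int f>r$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f^{[k]}=\max(-k,\min(k,f))$. The integrals of $f^{[k]}$ and $|f^{[k]}|$
are computable from $f$ and $k$. Take $C_1=M(I)$ and
$$A_1=\Big\{f:\exists N\,\forall k\ \int|f^{[k]}|\leq N\Big\}.$$
Let $R_1(f,r)$ say that for some rational $r'>r$, we have $\int f^{[k]}\geq r'$
for all large $k$. For a limit $\lambda$, take $C_\lambda=M(I)$ and
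$A_\lambda=\bigcup_{0<\beta<\lambda}\E_\beta$. Let $R_\lambda(f,r)$ say that
$f\in\E_\beta$ and $R_\beta(f,r)$ for some such $\beta$.

Now let $\alpha=\beta+1$ with $\beta\geq1$. Given $f$, let $O$ be the union of
the interiors of the rational intervals $J$ with $f\chi_J\in A_\beta$, and let
$P=I\setminus O$. By compactness, the relations $J\subseteq O$ and $\mu(O)>r$
are $\Sigma^0_{2\beta}$ in $f$. Define $C_\alpha$ by the following two
requirements.
\begin{enumerate}
\item[(a)] $f\chi_J\in C_\beta$ for every rational interval $J$.
\item[(b)] For each rational $\eps>0$ there is a rational $\theta>0$ such that
$|\int f\chi_J|\leq\eps$ for all rational intervals $J\subseteq O$ of length
less than $\theta$.
\end{enumerate}
Under (a), every point of $O$ has a neighborhood $J$ with
$f\chi_J\in\E_\beta$. By (F3) and Lemma \ref{lem:glue}, the local primitives
paste together on each component $G$ of $O$ to give a continuous function
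$F_G$, of rank at most $\beta$ on every compact subinterval of $G$. In
particular $f\chi_J\in\E_\beta$ for all rational $J\subseteq O$. So we may
express the inequality in (b) by saying that both $R_\beta(f\chi_J,\eps)$ and
$R_\beta(-f\chi_J,\eps)$ fail. Then ``$\theta$ works for $\eps$'' is
$\Pi^0_{2\beta}$, and $C_\alpha$ is $\Pi^0_{2\alpha}$. Every $f\in\E$ satisfies
(a) by induction, and (b) because its primitive is uniformly continuous.

Fix $f\in C_\alpha$. By (b), each $F_G$ is uniformly continuous. Normalize it
to tend to $0$ at the left end of $G$, and extend it continuously to $I$ so
that it is constant on each side of $G$. Put $c_G=|F_G(1)|$ in the wide case
and $c_G=\|F_G\|_\infty$ in the narrow case. We claim that $f\in\E_\alpha$ if
and only if
\begin{equation}\label{eq:harnack}
\int_P|f|+\sum_Gc_G<\infty,
\end{equation}
and that in this case $\int f=\int_Pf+\sum_GF_G(1)$. This is the classical step
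of totalization \cite[Section VIII.5]{saks}. We include the argument in order
to check the rank.

Suppose that $f\in\E_\alpha$, with primitive $F$. By Lemma \ref{lem:glue},
$P=P^\beta_{F,X}$, so by compactness $F$ is $X$ on $P$. By (F2), $f$ agrees
a.e.\ on $P$ with the derivative of an absolutely continuous function, so
$\int_P|f|<\infty$. Also $F$ is $VB$ on $P$, and $VB_\ast$ on $P$ in the narrow
case. All but at most two components $G$ have both endpoints in $P$, so
$\sum_Gc_G<\infty$.

Conversely, assume \eqref{eq:harnack}, and put
$$F(x)=\int_{P\cap[0,x]}f+\sum_GF_G(x),\qquad
H(x)=\int_0^x\Big(f\chi_P+\sum_G\frac{F_G(1)}{\mu(G)}\chi_G\Big).$$
The series for $F$ converges uniformly. Indeed, $F_G(x)$ is $0$ or $F_G(1)$
unless $x\in G$, and by (b) only finitely many $\|F_G\|_\infty$ exceed a given
$\eps$. So $F$ is continuous. It differs from $F_G$ by a constant on each $G$,
whence $P^\beta_{F,X}\subseteq P$. On $P$ it agrees with the absolutely
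continuous function $H$. Thus $F$ is $AC$ on $P$, and its approximate
derivative is $f$ a.e.\ on $I$. In the narrow case $|F-H|\leq2c_G$ on $G$, so
for $x<y$ in $P$,
$$\osc(F,[x,y])\leq\int_x^y\Big(|H'|+4\sum_G\frac{c_G}{\mu(G)}\chi_G\Big).$$
The integrand is in $L^1$, so $F$ is $AC_\ast$ on $P$. In both cases
$P^{\beta+1}_{F,X}=\emptyset$, and the claim is proved.

It remains to count quantifiers. Let $W(f)$ record which basic open sets
contain $f$, together with the truth values of all the relations
$$J\subseteq O,\qquad\mu(O)>r,\qquad R_\beta(\pm f\chi_J,r),\qquad
\text{``$\theta$ works for $\eps$''}.$$
All of these are $\Sigma^0_{2\beta}$ or $\Pi^0_{2\beta}$. For $f\in C_\alpha$,
we can do the following uniformly from $W(f)$.

First, we can compute $f\chi_P$ in $M(I)$, by finding finite unions
$K\subseteq O$ of rational intervals with $\mu(O\setminus K)$ small.

Second, we can decide whether the $n$th rational $q$ of $I$ is the first
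rational, in a fixed enumeration, of some component $G$ of $O$. If so, put
$F_n=F_G$ and $c_n=c_G$. If not, put $F_n=0$ and $c_n=0$. We can compute $F_n$
in $C(I)$, and hence $c_n$, as follows. Given $\eps$, find $\theta$ that works
for it, and take a rational grid of mesh less than $\theta$ containing $0$, $q$
and $1$. Determine the grid points in $G$, let $a$ be the first, and use
$R_\beta$ to compute $\int f\chi_{[a,x]}$ for each grid point $x\in G$. Since
$F_G$ oscillates by at most $\eps$ on each cell of the grid, these numbers
determine $F_G$ to within $3\eps$.

Consequently the real numbers
$$u_k=\int_P|f^{[k]}|+\sum_{n<k}c_n,\qquad
v_k=\int_Pf^{[k]}+\sum_{n<k}F_n(1)$$
are uniformly computable from $W(f)$. So there are $\Pi^0_1$ properties of
$W(f)$ that express $u_k\leq N$ and $v_k\geq r'$ whenever $f\in C_\alpha$. Using
these, let $f\in A_\alpha$ mean $\exists N\,\forall k\,(u_k\leq N)$, and let
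$R_\alpha(f,r)$ mean $\exists r'>r\,\exists n\,\forall k\geq n\,(v_k\geq r')$.
Both are $\Sigma^0_2$ in $W(f)$, hence $\Sigma^0_{2\alpha}$ in $f$. By the
claim, they have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The upper bounds in (1) are given by Proposition \ref{prop:upint}, in which
$C_\alpha=M(I)$ if $\alpha$ is $1$ or a limit. Since
$\D_{\ast\alpha}\subseteq\E_\alpha\subseteq\D$, the lower bounds follow from
Proposition \ref{prop:hardint}. To reduce an intersection $A\cap C$, place the
functions for $A$ and for $C$ on the two halves of $I$.

Proposition \ref{prop:upint}(2), applied to $f$ and $-f$, shows that the
integral is $\mathbf\Sigma^0_{2\alpha}$-measurable on $\E_\alpha$. If
$\xi<2\alpha$, then $\xi\leq2\delta+1$ for some $\delta<\alpha$. Take a
$\Pi^0_{2\delta+1}$ set $Q$ that is not $\mathbf\Sigma^0_{2\delta+1}$. The map
$Z\mapsto h_{\emptyset,Q}$ is continuous, takes values in $\E_\alpha$, and
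satisfies $Q=\{Z:\int h_{\emptyset,Q}>1/2\}$. So the integral is not
$\mathbf\Sigma^0_\xi$-measurable on $\E_\alpha$.
\end{proof}

\section{Questions}\label{sec:q}

Westrick \cite{W20} asked whether some natural $\Pi^1_1$ rank gains more than
two jumps of complexity in a single step. Theorems \ref{thm:main} and
\ref{thm:int} show that the Denjoy ranks all grow at the rate of two jumps per
step, whether they are read on primitives or on integrands. They do not settle
the general question.

The integrands in Proposition \ref{prop:code} depend continuously on $Z$ in
measure, and they need not be derivatives. Dougherty and Kechris \cite{DK} work
instead with derivatives of everywhere differentiable functions, coded by
pointwise convergent sequences in $C(I)$.

\begin{question}
In that coding, what is the exact Borel class of the integral on the
derivatives whose primitives lie in $ACG_{\ast\alpha}$?
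\end{question}

\end{document}
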